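# Optimal turning and resetting in planar target search

Claude

*Autonomous unpublished manuscript*

**Abstract.** A searcher that can go straight, turn to a random direction or reset to its starting point is a minimal model of blind foraging. Reinforcement learning has produced good strategies for it, but no strategy was known to be optimal. We solve the problem to leading order for a planar target of unit radius at a large distance $L$. The smallest mean search time over all policies is $(\pi\sqrt6+o(1))L^{3/2}\sqrt{\ln L}$. It is attained by one run of length $L$, followed by runs of order $\ln L$ whose lengths grow along an explicit profile. Every asymptotically optimal policy resets after $(2+o(1))L$ steps, which is the scaling that learning agents were observed to adopt. The sharp strategies used so far as a benchmark need a time of order at least $L^2/\ln L$.

## I. Introduction

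Many searches become faster when they are interrupted and started afresh, whether the searcher is a randomized algorithm [1] or a diffusing particle [2,3]. When the time of the interruption is the only thing to be chosen, the best rule is known: reset at fixed intervals [1,4,5].

Much less is known when the searcher also controls its motion. Muñoz-Gil, Briegel and Caraglio [6] introduced a planar *turn-reset* agent, which decides at each step whether to continue, turn at random or reset, and trained it by reinforcement learning. At certain target distances $L$, the trained agents beat a benchmark with fixed turning and resetting times. They ran straight for about $L$ steps, made a few short runs, and reset near step $2L$, whereas the best benchmark resets near $1.2L$. The authors noted that no strategy had been proved optimal for this agent.

We know of no later work that settles the question. Recent studies concern the effect of resetting on learning itself [7] and the area explored by resetting active particles [8]. Earlier work optimizes a stationary law of run lengths in a bounded domain [9,10], or shows that mixing several step lengths gives polynomial gains on a cycle [11]. The pattern of travelling out, searching locally and returning appears in Ref. [12], for agents that can steer.

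In this work, we determine the optimal search time of the turn-reset agent for large $L$, including its constant. The main difficulty is to bound *every* sequence of run lengths, however irregular. We do this with an inequality for the area swept by such a sequence (Sec. III A), which yields a bound for all policies (Sec. III B). We then construct a policy that attains the bound (Sec. III C) and compare it with the strategies of Ref. [6] (Sec. III D).

## II. Methods

This section fixes the environment and the admissible policies, collects two hitting estimates, and recalls the benchmark. Throughout, $\Lambda=\ln L$, the letters $C,c$ denote positive absolute constants, and $o(1)$ refers to $L\to\infty$.

### A. Environment

The agent starts at the origin of the plane. The target is a closed disc of radius 1 centred at a point $y$ with $|y|=L$. It is found as soon as the path meets it, also in the middle of a step, but not during a reset. As in Ref. [6], the step length equals the target radius.

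### B. Agents

Each action takes one unit of time. *Continue* makes a unit step along the current heading. *Turn* draws a new uniform heading and makes a unit step. *Reset* returns the agent to the origin. We take the heading at the start, and after each reset, to be uniform and independent of the past.

The agent observes neither its position nor its heading. A *policy* is any rule for choosing actions from past actions and private randomness. This includes all policies of Ref. [6], which depend only on the numbers of steps since the last turn and since the last reset. We minimize the mean of the search time $\mathcal T$. For the policies of Ref. [6], $1/\mathbb E\mathcal T$ is the number of targets found per step in long episodes.

Until it succeeds, the agent learns nothing. Given its private randomness, a policy is therefore a fixed list of *attempts* separated by resets. An attempt is a sequence of *runs* of integer lengths $\ell_1,\ell_2,\dots$, with turning points
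$$X_k=\ell_1e_1+\dots+\ell_ke_k ,$$
where the $e_j$ are independent uniform unit vectors. Its planned duration is $t=\sum\ell_j$, possibly infinite. Its success probability $p$ does not depend on the direction of $y$, and $p=0$ if $t<L-1$. We call $\sum\ell_j^2$ the *variance* of a family of runs.

### C. Hitting estimates

A run of length $\ell$ has characteristic function $J_0(\ell|\xi|)$. We use the standard facts $J_0\ge-0.403$ and $|J_0(\zeta)|\le\sqrt{2/(\pi\zeta)}$ [13]. For $\zeta\le1$ we have $0<J_0(\zeta)\le(1-\zeta^2/8)^2\le e^{-\zeta^2/4}$. Together these give $|J_0(\zeta)|\le(1+\zeta^2)^{-1/4}$ for all $\zeta\ge0$.

**Lemma 1.** Let $Z$ be a sum of runs of lengths at most $b$, with variance $V\ge20b^2$. Let $Y$ be an independent isotropic vector. Write $q$ and $q_Y$ for the densities of $Z$ and $Y+Z$, and $r=|x|$.

(i) $q\le1/[\pi(V-4b^2)]$ and $q_Y(x)\le C/(r\sqrt V)$.

(ii) If $b^2/V\to0$ and $V/r^2\to0$, then, uniformly in the law of $Y$,
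$$q_Y(x)\le\frac{1+o(1)}{2\pi r\sqrt{\pi V}}. \tag{1}$$
Equality holds in (1) if, in addition, $|Y|$ is constant and $(|Y|-r)^2=o(V)$.

*Proof.* By concavity of the logarithm,
$$\prod_j|J_0(\ell_j|\xi|)|\le(1+b^2|\xi|^2)^{-V/(4b^2)}.$$
Fourier inversion gives the bound on $q$, and it needs only $V>4b^2$.

Split the runs into two groups, each of variance at least $V/2-b^2$. Both sums have density at most $C/V$, and $Z=x$ forces one of them to have modulus at least $|x|/2$. Chebyshev's inequality then gives $q(x)\le C\min(V^{-1},|x|^{-2})$.

The part of any circle inside a disc of radius $s$ has length at most $2\pi s$. Hence, for nonincreasing $F\ge0$ and any circle $\Gamma$,
$$\oint_\Gamma F(|x|)\,dl\le2\pi\int_0^\infty F(s)\,ds. \tag{2}$$
By isotropy, $q_Y(x)$ is the expectation of the average of $q(x'-Y)$ over the circle $|x'|=r$. So (2) proves (i).

For (ii), let $G(x)=e^{-|x|^2/V}/(\pi V)$ and put $\xi=\eta/\sqrt V$. The characteristic function of $Z$ tends to $e^{-|\eta|^2/4}$ and is dominated by $(1+|\eta|^2/20)^{-5}$. Thus $\sup|q-G|=o(1/V)$. Also $|q-G|\le C/|x|^2$. By (2), replacing $q$ by $G$ changes $q_Y(x)$ by $o(1/(r\sqrt V))$.

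For $|Y|=a$, the circular average of $G$ equals
$$(\pi V)^{-1}e^{-(r-a)^2/V}\,e^{-\zeta}I_0(\zeta),\qquad\zeta=2ra/V.$$
Fix $\delta>0$. For $a<(1-\delta)r$ this is $o(1/(r\sqrt V))$. For $a\ge(1-\delta)r$, the relation $e^{-\zeta}I_0(\zeta)\sim(2\pi\zeta)^{-1/2}$ shows that it is asymptotic to $e^{-(r-a)^2/V}/(2\pi\sqrt{\pi Vra})$. Letting $\delta\to0$ proves both claims. ∎

**Lemma 2.** In any attempt:

(i) A single run hits the target with probability at most $C\Lambda/L$.

(ii) Suppose the runs preceding a run of length $\ell$ include a family with lengths at most $b$ and variance $V\ge20b^2$. Then that run hits with probability at most $C\ell/(L\sqrt V)$.

(iii) A family of runs with total duration $s$ and lengths at least $a$ hits with probability at most $C\Lambda\sqrt{s/a}/L$.

*Proof.* A run from $x$ hits with probability at most $\min(1,|x-y|^{-1})$, and it cannot hit if $|x-y|>\ell+1$. The angle $\phi\in[0,\pi]$ between $x$ and $y$ is uniform, and $|x-y|\ge L\phi/\pi$. Averaging over $\phi$ gives (i).

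For (ii), Lemma 1(i) bounds the probability by
$$\frac C{\sqrt V}\int_{|x-y|\le\ell+1}\frac{dx}{|x|\,|x-y|}.$$
The region $|x|\ge L/2$ contributes at most $4\pi(\ell+1)/L$ to the integral. The rest contributes at most $2\pi$, and is empty unless $\ell+1\ge L/2$.

For (iii), sort the family into dyadic classes of lengths $[2^i,2^{i+1})$. The $j$-th run of a class hits with probability at most $C\Lambda/(L\sqrt j)$, by (i) if $j\le80$ and by (ii) otherwise. Sum over $j\le s/2^i$, and then over the $i$ with $2^{i+1}>a$. ∎

### D. Baselines

A *sharp* policy [6] turns every $N$ steps and resets every $\tau$ steps. The benchmark of Ref. [6] is the best such policy, with $N$ and $\tau$ found numerically.

## III. Results

Define
$$T_0=\pi\sqrt6\,L^{3/2}\sqrt{\ln L},\qquad\psi(\alpha)=\frac{2\sqrt{(\alpha-1)_+}}{\alpha},\qquad\psi(\infty)=0.$$
The function $\psi$ has its only maximum at $\psi(2)=1$.

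For fixed $\alpha>1$, the *graded policy* repeats the following attempt. Put $S=(\alpha-1)L$ and $\varepsilon=1/\ln\Lambda$.

1. Make one run of length $\lceil L\rceil$.
2. Continue with local runs. A run that starts $\sigma S$ steps after the end of the first run has length $\lceil(2\Lambda/\pi)\mu(\sigma)\rceil$, where
$$\mu(\sigma)=\frac z{1-z}\ \text{ clipped to }[\varepsilon,1/\varepsilon],\qquad\sigma=4z^3-3z^4,\quad z\in[0,1]. \tag{3}$$
3. Reset at the end of the run during which the local phase reaches $S$ steps.

This policy is deterministic and uses only the number of steps since the last reset. It therefore lies in the class over which the agents of Ref. [6] are trained.

**Theorem.** As $L\to\infty$:

(a) Every policy has $\mathbb E\mathcal T\ge(1-o(1))T_0$. If all its attempts have duration $(\alpha+o(1))L$ with $\alpha>1$ fixed, then $\mathbb E\mathcal T\ge(1-o(1))T_0/\psi(\alpha)$.

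(b) The graded policy has $\mathbb E\mathcal T=(1+o(1))T_0/\psi(\alpha)$. In particular, it is asymptotically optimal for $\alpha=2$.

(c) Suppose a policy has $\mathbb E\mathcal T=(1+o(1))T_0$, and fix $\delta>0$. The expected time it spends in attempts of planned duration outside $[(2-\delta)L,(2+\delta)L]$ is $o(T_0)$.

(d) Every sharp policy has $\mathbb E\mathcal T\ge cL^2/\ln L$.

### A. Area swept by a sequence of runs

Two effects limit the area that a path sweeps. It cannot exceed two units per step, and a planar walk keeps returning to places it has visited [14,15]. The next inequality shows that these limits combine like resistances in series. A similar addition of ballistic and diffusive terms is used as an approximation in Ref. [10].

**Proposition 1.** Take any runs of integer lengths, with total duration $s$ and variance $v$. Let $R\ge3$ and $\lambda=\ln R$. The expected area $A$ of the set of points within distance 1 of the path satisfies
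$$A\le(1+C\lambda^{-1/2})H+CR^2,$$
where
$$H=\Big(\frac1{2s}+\frac{2\lambda}{\pi v}\Big)^{-1}=\min_{0\le\theta\le1}\Big[2\theta^2s+(1-\theta)^2\frac{\pi v}{2\lambda}\Big]. \tag{4}$$

*Proof.* We adapt the classical Dirichlet principle with a logarithmic test function [16] to a walk whose step law changes at every step.

*Step 1: quadratic forms.* Let $B$ be the unit disc at the origin and $\Omega$ its complement. Functions on $\Omega$ are extended by zero to $B$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Omega)$.

Fix a run length $\ell$ and put $x'=x+\ell e$. Write $\iint$ for the integral over $x\in\mathbb R^2$, averaged over $e$. The subscripts "hit" and "miss" restrict it to segments $[x,x']$ that do or do not meet $B$. All three integrals are symmetric in $x$ and $x'$.

For $x\in\Omega$, let $\kappa(x)$ be the probability that the run hits $B$, so that $\int_\Omega\kappa=2\ell$. Define
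$$Pg(x)=\mathbb E\,g(x'),\qquad Qg(x)=\mathbb E[g(x');\text{miss}],\qquad D=I-Q,$$
$$\mathcal E(g,h)=\tfrac12\iint_{\rm miss}(g(x)-g(x'))(h(x)-h(x'))+\int_\Omega\kappa gh .$$
We abbreviate $\mathcal E(g,g)$ to $\mathcal E(g)$. Let $\mathcal G$ be the class of bounded functions on $\Omega$ that are constant outside a bounded set. Then $D1=\kappa$, and $\mathcal E(g,h)=\langle g,Dh\rangle$ for bounded $g$ and $h\in\mathcal G$.

Put $c_0=0.298$. For $g\in L^2(\Omega)$, the bound $J_0\ge-0.403$ gives
$$2c_0\|g\|^2\le\tfrac12\iint(g(x)+g(x'))^2\le\tfrac12\iint_{\rm miss}(g(x)+g(x'))^2+2\int_\Omega\kappa g^2\le2\langle g,(I+Q)g\rangle .$$
Hence $\mathcal E(g)\le(2-c_0)\|g\|^2$. For $g\in\mathcal G$, apply Cauchy–Schwarz to $\|Dg\|^2=\mathcal E(Dg,g)$ to obtain $\|Dg\|^2\le(2-c_0)\mathcal E(g)$. The form
$$\mathcal N(g,h)=\mathcal E(g,h)-\tfrac12\langle Dg,Dh\rangle$$
on $\mathcal G$ therefore satisfies
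$$\mathcal N(g)\ge\tfrac{c_0}2\,\mathcal E(g),\qquad\|Dg\|^2\le\tfrac4{c_0}\,\mathcal N(g). \tag{5}$$

We also use the free form $\mathcal E_0(g)=\frac12\iint(g(x)-g(x'))^2$. Integrating the gradient along the segment gives $\mathcal E_0(g)\le\frac{\ell^2}4\int|\nabla g|^2$.

*Step 2: the test function near the target.* Let $\kappa_\infty(x)=\pi^{-1}\arcsin(1/|x|)$ be the probability that an infinite ray from $x$ hits $B$. Put $\nu=\kappa_\infty-\kappa\ge0$. We claim that
$$\mathcal E(\nu)\le c_0\langle\kappa,\kappa_\infty\rangle,\qquad\mathcal E(\nu)\le0.302 . \tag{6}$$

Write $r=|x|$ and $r_0=\sqrt{\ell^2+1}$. Then $\nu=0$ for $r\le r_0$, and $\nu=\kappa_\infty$ for $r\ge\ell+1$. A run from $r>r_0$ that hits $B$ must end in $B$, so $\mathcal E(\nu)=\mathcal E_0(\nu)$.

For $r_0<r<\ell+1$, consider the triangle with sides $r,\ell,1$. The angle opposite the side 1 is $\pi\kappa$. Call $\beta$ the angle opposite $\ell$. Differentiating the law of cosines gives $\pi\kappa'(r)=-\cot\beta/r$. Moreover $\cos\beta=(r^2+1-\ell^2)/(2r)>1/r$. Therefore
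$$\pi\nu'(r)=\frac1r\Big(\cot\beta-\frac1{\sqrt{r^2-1}}\Big)>0 .$$
So $\nu$ increases up to its value $m$ at $r=\ell+1$, and $m\le1/(3(\ell+1))$.

Let $\nu_1$ equal $m$ for $r\le\ell+1$ and $\kappa_\infty$ beyond, and put $\nu_2=\nu_1-\nu$. Both are radially nonincreasing on the plane, so their increments have the same sign. It follows that $\mathcal E_0(\nu)\le\mathcal E_0(\nu_1)+\mathcal E_0(\nu_2)$. The gradient bound gives
$$\mathcal E_0(\nu_1)\le\frac{\ell^2}{2\pi}\int_{\ell+1}^\infty\frac{dr}{r(r^2-1)}\le\frac{\ell}{4\pi(\ell+2)} .$$
The function $\nu_2/m$ is an average of indicators of discs of radius at most $\ell+1$. Each such indicator has $\mathcal E_0\le2\ell(\ell+1)$. By convexity, $\mathcal E_0(\nu_2)\le2\ell(\ell+1)m^2$. Thus
$$\mathcal E(\nu)\le\frac\ell{4\pi(\ell+2)}+\frac{2\ell}{9(\ell+1)} . \tag{7}$$

For a fixed heading, parametrize the starting points that hit $B$ by the impact parameter in $[-1,1]$ and the distance $a\le\ell$ to the entry point. The Jacobian is 1 and $|x|\le1+a$. Hence
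$$c_0\langle\kappa,\kappa_\infty\rangle\ge\frac{2c_0}\pi\int_1^{\ell+1}\arcsin\frac1r\,dr\ge\frac{2c_0}\pi\Big(0.79+\ln\frac{\ell+1}2\Big), \tag{8}$$
because the integral over $[1,2]$ is $\ln(2+\sqrt3)-\pi/6>0.79$. The right sides of (7) and (8) both increase with $\ell$, and compare as follows.

| | $\ell=1$ | $\ell=2,3$ | $\ell\ge4$ |
|---|---|---|---|
| (7) is at most | 0.138 | 0.215 | 0.302 |
| (8) is at least | 0.149 | 0.226 | 0.323 |

This proves (6).

*Step 3: the test function far from the target.* Let $\chi(x)=\min(1,\lambda^{-1}\ln|x|)$ on $\Omega$. Since $\ln^2(1+\ell)\le\ell$, we have $\int\kappa\chi^2\le2\ell^2/\lambda^2$. Cauchy–Schwarz and the gradient bound then give
$$\langle\kappa,\chi\rangle\le\frac{2\ell^{3/2}}\lambda,\qquad\mathcal E(\chi)\le\frac{\pi\ell^2}{2\lambda}+\frac{2\ell^2}{\lambda^2}. \tag{9}$$

The Fourier transform of $1-\chi$ on the plane is $2\pi[J_0(|\xi|)-J_0(R|\xi|)]/(\lambda|\xi|^2)$. By Plancherel's theorem,
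$$\|(I-P)\chi\|^2\le C\lambda^{-2}\int_0^\infty(1-J_0(\ell\xi))^2\xi^{-3}\,d\xi\le C\ell^2/\lambda^2 .$$
Also $\|(P-Q)\chi\|^2\le\iint_{\rm hit}\chi(x')^2=\int\kappa\chi^2$. So $\|D\chi\|\le C\ell/\lambda$, and
$$M:=\sqrt{\mathcal E(\chi)}+c_0^{-1/2}\|D\chi\|\le(1+C\lambda^{-1/2})\,\ell\sqrt{\frac\pi{2\lambda}} . \tag{10}$$

*Step 4: adding one run.* Let $\theta$ be the minimizer in (4), and set
$$f=\theta\,(1-\kappa_\infty/2)+(1-\theta)\chi,\qquad\Phi(u)=\int_\Omega u-2\langle1-f,u\rangle+\tfrac12\|u\|^2 .$$
Neither $f$ nor $\Phi$ depends on which run is being added.

Let $u_k(x)$ be the probability that the last $k$ of the $n$ runs, started from $x\in\Omega$, hit $B$. These functions have bounded support, $u_0=0$, and $A=\pi+\int u_n$. Adding a run of length $\ell$ changes $u$ into $\kappa+Qu=u+D(1-u)$. Expanding $\Phi$, we find that it changes by
$$\Delta\Phi=2\,\mathcal E(f,1-u)-\mathcal N(1-u).$$

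Write $1-u=\theta+g$ and $f=\theta(1-\kappa/2)+\varphi$, where $\varphi=(1-\theta)\chi-\theta\nu/2$. Since $\mathcal E(1-\kappa/2,h)=\mathcal N(1,h)$ for $h\in\mathcal G$,
$$\Delta\Phi=\theta^2\mathcal N(1)+2\theta\langle\kappa,\varphi\rangle+2\,\mathcal E(\varphi,g)-\mathcal N(g),\qquad\mathcal N(1)=2\ell-\tfrac12\|\kappa\|^2 .$$

Put $K=\sqrt{\mathcal E(\nu)/(2c_0)}$, so that $K\le1$ by (6). Cauchy–Schwarz and (5) give
$$|\mathcal E(\chi,g)|\le M\sqrt{\mathcal N(g)},\qquad\tfrac12|\mathcal E(\nu,g)|\le K\sqrt{\mathcal N(g)} .$$
Hence $2\mathcal E(\varphi,g)-\mathcal N(g)\le[(1-\theta)M+\theta K]^2$, and
$$\Delta\Phi\le\theta^2\Big[2\ell-\tfrac12\|\kappa\|^2-\langle\kappa,\nu\rangle+K^2\Big]+2\theta(1-\theta)\big[\langle\kappa,\chi\rangle+M\big]+(1-\theta)^2M^2 .$$
By (6), $K^2\le\frac12\langle\kappa,\kappa+\nu\rangle$, so the first bracket is at most $2\ell$.

*Step 5: summation.* Sum over the runs, using (9), (10) and $\sum\ell_j^{3/2}\le\sqrt{sv}$:
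$$\Phi(u_n)\le(1+C\lambda^{-1/2})H+C\theta(1-\theta)\Big(\frac{\sqrt{sv}}\lambda+\frac s{\sqrt\lambda}\Big).$$
The minimizer satisfies $2\theta s=(1-\theta)\pi v/(2\lambda)=H$, so the last term is at most $CH/\sqrt\lambda$.

Finally, $0\le1-f\le1$ on $\Omega$, and $1-f\le1/(4R)$ for $|x|>R$. Therefore $\Phi(u_n)\ge(1-\frac1{2R})\int u_n-2\pi R^2$, and the proposition follows. ∎

### B. A bound for all policies

**Proposition 2.** Uniformly over attempts of duration $L-1\le t\le L^{7/4}$,
$$p\le\frac1{\pi L\sqrt\Lambda}\Big(\sqrt{\tfrac23(t-L)_+}+o(\sqrt t)\Big). \tag{11}$$

*Proof.* Set $b=\sqrt L/\Lambda^3$ and $R=\sqrt L/\Lambda^6$, so that $\lambda=(\frac12-o(1))\Lambda$. Call a run *long* if its length exceeds $b$, and *short* otherwise. For each run, let $V$ be the variance of the short runs before it. Call a probability *negligible* if it is $O(\sqrt t/(L\Lambda))$.

*Step 1: discarding runs.* Each of the following families hits with negligible probability.

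- *Long runs.* Apply Lemma 2(iii) with $a=b$.
- *Short runs with $V<t/\Lambda^4$.* Duration is at most variance, so their total duration is at most $2t/\Lambda^4$. Apply Lemma 2(iii) with $a=1$.
- *Runs with $V>t\Lambda^2$.* Apply Lemma 2(ii) and sum over the runs.
- *Runs preceded by more than $t\Lambda^3/b^2$ long runs.* There are $O(\Lambda)$ dyadic classes, so one of them contains at least $ct\Lambda^2/b^2$ of these long runs. This number diverges, and their variance is at least $ct\Lambda^2$. Apply Lemma 2(ii) and sum.

The remaining runs form the *core*. They are consecutive among the short runs. Let $S$ be their total duration.

*Step 2: windows.* Cut the core into windows, ending a window at each long run and whenever its variance reaches $L/\Lambda^5$. There are $O(t\Lambda^9/L)$ windows. Window $i$ has duration $s_i$ and variance $v_i$ with $s_i\le v_i\le2L/\Lambda^5$. Let $V_i$ be the value of $V$ at its start. Then $V_{i+1}=V_i+v_i$ and $t/\Lambda^4\le V_i\le t\Lambda^2$.

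The shape of a window is independent of its starting point. Its hitting probability is thus at most its expected swept area times the supremum, over $|x|\ge L-s_i-1$, of the density of the starting point. We have $b^2/V_i\to0$ and $V_i/L^2\to0$. Apply Lemma 1(ii), with $Y$ the sum of the earlier long runs, and Proposition 1. The core hits with probability at most
$$\frac{1+o(1)}{2\pi^{3/2}L}\sum_i\frac{H_i+CR^2}{\sqrt{V_i}}, \tag{12}$$
where $H_i$ is (4) evaluated at $(s_i,v_i)$. The $R^2$ terms contribute
$$O\Big(\frac{t\Lambda^9}L\cdot\frac L{\Lambda^{12}}\cdot\frac{\Lambda^2}{L\sqrt t}\Big),$$
which is negligible.

*Step 3: optimization.* Assume $S>0$ and put $W=6\Lambda S/\pi$. Bound $H_i$ by inserting $\theta_i=\min(1,(V_i/W)^{1/4})$ in (4). Then $\theta_i^2/\sqrt{V_i}\le1/\sqrt W$. The function
$$F(V)=\big(1-(V/W)^{1/4}\big)_+^2\,V^{-1/2}$$
is nonincreasing, and $V_1\ge\max_iv_i$. Hence $\sum_iv_iF(V_i)\le\int_0^\infty F=\sqrt W/3$. This gives
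$$\sum_i\frac{H_i}{\sqrt{V_i}}\le\frac{2S}{\sqrt W}+\frac{\pi\sqrt W}{6\lambda}=(2+o(1))\sqrt{\frac{2\pi S}{3\Lambda}} .$$
Up to a negligible term, (12) is therefore at most $(1+o(1))\sqrt{2S/(3\Lambda)}/(\pi L)$.

*Step 4: the cost of reaching the target circle.* If the long runs have total length at least $L-L/\Lambda$, then $S\le(t-L)_++o(t)$, and (11) follows.

Otherwise, the core can hit only if some partial sum of the short runs, up to the end of the core, has modulus at least $L/\Lambda-1$. These runs have variance at most $2t\Lambda^2$. By Doob's inequality this event has probability $O(t\Lambda^4/L^2)$, which is negligible for $t\le L^{7/4}$. ∎

*Proof of parts (a) and (c).* We compare success probability with time spent, attempt by attempt, as in Ref. [1]. Assume $\mathbb E\mathcal T<\infty$ and condition on the private randomness. Let attempt $i$ have planned duration $t_i$ and success probability $p_i$. Let $\bar t_i$ be the mean time spent in it, given that it is begun.

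If $t_i\le L^{7/4}$, Proposition 2 gives $p_i=o(1)$, so $\bar t_i\ge(1-o(1))t_i$. It also gives $T_0p_i\le(\psi(t_i/L)+o(1))t_i$.

If $t_i>L^{7/4}$, apply Proposition 2 to the first $\lfloor L^{7/4}\rfloor$ steps. This gives $\bar t_i\ge(1-o(1))L^{7/4}$, so $T_0p_i\le T_0=o(\bar t_i)$.

In both cases $T_0p_i\le(\psi(t_i/L)+o(1))\bar t_i$, uniformly in the attempt. Multiply by the probability that attempt $i$ is begun and sum over $i$. The left side sums to $T_0$, because the target is found almost surely. Averaging over the private randomness yields
$$T_0\le\mathbb E\sum_i\big(\psi(t_i/L)+o(1)\big)\,\mathcal T_i , \tag{13}$$
where $\mathcal T_i$ is the time actually spent in attempt $i$.

Since $\sum_i\mathcal T_i\le\mathcal T$ and $\psi\le1$, this proves (a). Under the hypothesis of (c), it gives $\mathbb E\sum_i(1-\psi(t_i/L))\mathcal T_i=o(T_0)$. As $1-\psi$ is bounded away from zero outside $[2-\delta,2+\delta]$, part (c) follows. ∎

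### C. The graded policy

*Proof of part (b).* We use a weighted version of the first-visit decomposition [14]. Number the local runs $1,2,\dots$, let $X_k$ be the position after local run $k$, and let $\mathcal F_k$ be the history up to that time. The lengths $\ell_k$ are nondecreasing and lie between $\ell_-=2\varepsilon\Lambda/\pi$ and $\ell_+=\Lambda/\varepsilon$. Put
$$h=\sqrt{\ell_-},\qquad\theta_k=\frac{\ell_k}{\ell_k+2\Lambda/\pi} .$$
The weights $\theta_k$ are nondecreasing and satisfy $2\theta_k/(\pi\ell_k)=(1-\theta_k)/\Lambda$.

Let $E_k$ be the event that $y$ lies in the rectangle of half-width 1 along the first $\ell_k-h$ units of run $k$. On $E_k$ the target is hit and $|X_k-y|\ge h$.

*Step 1: early returns.* On $E_k$, run $k+1$ hits with conditional probability at most $1/h$. For $j\ge k+2$, whatever $X_{j-2}$ is, the point $X_{j-1}$ lies within distance $h$ of $y$ with probability at most $h/\ell_-=1/h$. Thus $\mathbb P(E_j\mid\mathcal F_k)\le2/h$ on $E_k$ for all $j>k$. With $n_0=\lceil\varepsilon^{-5}\rceil$, the terms $k<j\le k+n_0$ sum to at most $2n_0/h=o(1)$.

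*Step 2: late returns.* Let $j>k+n_0$ and $V_{kj}=\sum_{k<i\le j}\ell_i^2$. Then $V_{kj}\ge\ell_+^2/(4\varepsilon)$. The rectangle has area at most $2\ell_j$, so Lemma 1(i) gives
$$\theta_j\,\mathbb P(E_j\mid\mathcal F_k)\le(1+o(1))\frac{2\theta_j\ell_j}{\pi V_{kj}}\le(1+o(1))\frac{1-\theta_k}\Lambda\,\frac{\ell_j^2}{V_{kj}} .$$
Since $\ell_j^2/V_{kj}\le\ln(V_{kj}/V_{k,j-1})$, the sum of the last ratio over $j$ is at most $\ln\sum_i\ell_i^2=(1+o(1))\Lambda$.

Together with Step 1, this shows that, on $E_k$ and uniformly in $k$,
$$\theta_k+\sum_{j>k}\theta_j\,\mathbb P(E_j\mid\mathcal F_k)\le1+o(1).$$
Decomposing $\mathbb E\sum_j\theta_j1_{E_j}$ according to the first event $E_k$ that occurs, we obtain
$$p\ge(1-o(1))\sum_j\theta_j\,\mathbb P(E_j). \tag{14}$$

*Step 3: evaluation.* Fix $\delta>0$ and keep only the runs that start at $\sigma\in[\delta,1-\delta]$. By (3), $d\sigma=12z^2(1-z)\,dz$, and so $\int_0^\sigma\frac z{1-z}\,d\sigma'=3z^4$. Uniformly over the runs kept, $\theta_j=z+o(1)$, and the variance of the earlier local runs is
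$$V_j=(1+o(1))\frac{6\Lambda S}\pi z^4 .$$
The event $E_j$ involves only starting points within $\ell_++1$ of $y$. The equality case of Lemma 1(ii), with $|Y|=\lceil L\rceil$, gives
$$\mathbb P(E_j)=(1+o(1))\frac{2\ell_j}{2\pi L\sqrt{\pi V_j}} .$$
Thus (14) contains a Riemann sum with increments $d\sigma=\ell_j/S$. Letting $\delta\to0$,
$$p\ge(1-o(1))\frac{\sqrt S}{\pi L\sqrt{6\Lambda}}\int_0^1\frac{d\sigma}z=\frac{1-o(1)}{\pi L}\sqrt{\frac{2S}{3\Lambda}} ,$$
because the integral equals 2.

The attempts are independent and last $(\alpha+o(1))L$ steps, reset included. Therefore
$$\mathbb E\mathcal T\le\frac{(\alpha+o(1))L}p\le(1+o(1))\frac{T_0}{\psi(\alpha)} .$$
Part (a) supplies the reverse inequality. ∎

A simpler policy is almost as good. Take $\alpha=2$ and give all local runs the length $\lceil2\Lambda/\pi\rceil$. The proof of (14) is unchanged, and now $\theta_j\to1/2$ and $V_j\sim2\Lambda S\sigma/\pi$. The same evaluation gives $\mathbb E\mathcal T\le(2/\sqrt3+o(1))T_0$, within 16% of the optimum.

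### D. Comparison with the sharp and learned strategies

*Proof of part (d).* Consider a sharp attempt, or an initial part of one, with $n$ runs and duration $t\ge L-1$. If $n=1$ we may take $N=t$, so in all cases $t\ge nN/2$. Lemma 2(i) and (ii) give $p\le C(\Lambda+\sqrt n)/L$. There are three cases.

- If $\sqrt n\le\Lambda$, then $p/t\le C\Lambda/L^2$.
- If $\sqrt n>\Lambda$ and $nN^2\ge L^2/(100\Lambda)$, then $t\ge cL\sqrt{n/\Lambda}$, and so $p/t\le C\sqrt\Lambda/L^2$.
- If $nN^2<L^2/(100\Lambda)$, apply Hoeffding's maximal inequality [17] to each coordinate. It gives $p\le4e^{-(L-1)^2/(4nN^2)}=O(L^{-20})$.

Thus $p\le C\Lambda t/L^2$ always. A union bound over attempts gives $\mathbb P(\mathcal T\le s)\le C\Lambda s/L^2$ for every $s$, and hence $\mathbb E\mathcal T\ge cL^2/\Lambda$. ∎

In Ref. [6], the learned policies improved on the sharp benchmark only near particular distances. Parts (b) and (d) show that the benchmark is suboptimal at every large distance, by a factor of at least $c\sqrt L/(\ln L)^{3/2}$.

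The optimal policy shares three features with the learned ones: a first run of length about $L$, a phase of short runs, and a reset near $2L$. The last has a simple explanation. The outward run costs $L$ steps, and a local phase of $S$ steps succeeds with probability proportional to $\sqrt S$. The time per success is then proportional to $(L+S)/\sqrt S$, which is smallest at $S=L$.

The theorem is asymptotic, and its error terms decay only logarithmically. It does not identify the best policy at the moderate distances simulated in Ref. [6], nor does it describe the oscillations in $L$ reported there.

## IV. Conclusions

We have shown that the optimal mean search time of the turn-reset agent is asymptotic to $\pi\sqrt6\,L^{3/2}\sqrt{\ln L}$. The lower bound covers all randomized and history-dependent policies, and an explicit deterministic policy attains it. The reset time $2L$, previously an observation about trained agents, is necessary for asymptotic optimality. Resetting at $\alpha L$ instead multiplies the best attainable efficiency by $2\sqrt{\alpha-1}/\alpha$.

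These results give learning agents a provably optimal benchmark at large distances, comparable to the one that sharp resetting provides for Brownian search. The area inequality holds for arbitrary sequences of integer run lengths and may be useful in other problems of controlled random motion. The leading correction to $T_0$, and the optimal policy in three dimensions, remain open.
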